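\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\de}{\mathrm{de}}
\newcommand{\Mp}{M_{\mathrm{pl}}}
\numberwithin{equation}{section}

\title{\bf A Quantum Energy Test of Holographic Dark Energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holographic Dark Energy (HDE) with $c<1$ has a turning point in $H(z)$ and so violates the Null Energy Condition (NEC). Quantum fields violate the NEC too, so the question is whether HDE does so by too much. We answer it for the Smeared Null Energy Condition (SNEC), $\int R_{kk}g^2\geq -b\int g'^2$, a conjectured bound of semiclassical gravity that has been derived with $b=1$ in holographic induced gravity. Optimising over all smearing functions, with matter and radiation included, we prove that the smallest constant HDE admits is exactly $b_*=8c(1-c)/(2c-1)^2$. The bound with $b=1$ thus fails for $0.092\leq c\leq0.908$. Published fits that combine the cosmic microwave background with distance data give $b_*>10$ at their central values. We extend the violation to spatial curvature, interactions and arbitrary entropy functions near the area law. For Barrow entropy we find the sharp bound $b_*\leq(2-\Delta)/\Delta$, so that all solutions obey the SNEC with $b=1$ precisely when the entropy grows at least as fast as the volume.
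\end{abstract}

\section{Introduction}

In a flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe governed by Einstein's equations, a growing Hubble parameter requires negative null energy. Holographic Dark Energy (HDE) \cite{CKN,Li} predicts such growth whenever its parameter $c$ is below one. \'O Colg\'ain and Sheikh-Jabbari \cite{Critique} built a critique of the model on this fact. They showed that cosmic microwave background (CMB), baryon acoustic oscillation (BAO) and supernova (SNE) data force a turning point in $H(z)$, and hence a violation of the Null Energy Condition (NEC). They regarded this as a conflict with quantum physics and expected generalisations of HDE to have similar difficulties.

The turning point has since proved hard to remove. Yerokhin \cite{Yerokhin} and Suresh Kumar et al.\ \cite{Kumar} studied a wide class of entropies growing faster than the area. They found that a solution whose cutoff really is the event horizon must become phantom, unless it tends to an unstable de Sitter state. However, the step from NEC violation to a conflict with quantum physics has a gap, which is acknowledged in a footnote of \cite{Critique}: ordinary quantum fields also violate the NEC. The NEC treats $c=0.99$ and $c=0.5$ alike. To tell them apart, one needs a bound that permits negative energy but limits its amount.

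The Smeared Null Energy Condition (SNEC) of Freivogel and Krommydas \cite{FK} is such a bound. In geometric form it states that
\be\label{snec}
\int R_{kk}\,g^2\,\dd\lambda\;\geq\;-\,b\int g'^2\,\dd\lambda
\ee
for every compactly supported $g(\lambda)$ on an achronal null geodesic with affine parameter $\lambda$ and tangent $k$.\footnote{The constant usually quoted is $B=b/32\pi$. The NEC is the case $b=0$.} In general this is a conjecture and $b$ is unknown (see \cite{FKK,FR} for its status). Leichenauer and Levine \cite{LL} derived it with $b=1$ for holographic field theories coupled to induced gravity on a brane, assuming that signals through the bulk respect causality on the brane. The work closest to ours is that of Moghtaderi et al.\ \cite{MHQG}, who formulated the SNEC in FLRW and applied it to parametrised equations of state and to bounces. For constant $w$ and $b=1$ they found only weak constraints. We are not aware of an earlier application to HDE.

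Here we compute $b_*$, the smallest $b\geq0$ for which a given cosmology obeys (\ref{snec}) for \textit{every} $g$. This number is a property of the spacetime, so it does not depend on the status of the conjecture. Treating an energy inequality as an eigenvalue problem is an idea of Fewster and Teo \cite{FT}. What makes the problem solvable in HDE is that the event horizon, which fixes the dark energy density, also provides a coordinate in which the eigenvalue problem is elementary.

In this language, the NEC violation found in \cite{Critique,Kumar} is the statement $b_*>0$. We improve on it in three ways: i) we find $b_*$ exactly in minimal HDE, and show that the fitted models break the $b=1$ bound at low curvature; ii) we bound $b_*$ from below for arbitrary entropy functions near the area law, and allow for curvature and interactions in the minimal model; iii) we find the exact Barrow exponent at which violation ceases to be possible.

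\section{Preliminaries}

\subsection{Model review}

Consider a flat FLRW universe that expands, $H>0$, until its final time $t_f\leq\infty$. The event horizon and the dark energy density are
\be
L=a\chi,\qquad \chi=\int_t^{t_f}\frac{\dd \tilde t}{a(\tilde t)}<\infty,\qquad \rho_{\de}=\frac{3\Mp^2\,\xi(L)^2}{L^2}.
\ee
For a horizon entropy $S(L)$ one takes $\xi^2=c^2S/S_{\rm BH}$, where $S_{\rm BH}$ is the Bekenstein-Hawking entropy. We allow $\xi$ to be any positive $C^1$ function and define
\be
\Delta(L)=2\,\frac{\dd\ln\xi}{\dd\ln L},\qquad s=1-\frac{\Delta}{2}.
\ee
Minimal HDE has $\xi=c$. The Barrow and Tsallis models \cite{Barrow,Tsallis} have constant $\Delta$, that is $S\propto L^{2+\Delta}$. All other components form a fluid with $0\leq p_m=w_m\rho_m\leq\rho_m/3$, which covers any mixture of dust and radiation. This fluid is separately conserved unless we say otherwise.

We use the variables
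\be
x=HL,\qquad \mu=\frac{\rho_mL^2}{3\Mp^2},\qquad U=L^2\dot H,\qquad \sigma=\ln\frac{\chi_0}{\chi},
\ee
where the label $0$ marks a reference time, normally today. Note that $\dd\sigma=\dd t/L$, and that $\sigma\to\infty$ as $t\to t_f$ even if $t_f$ is finite. From $\dot L=x-1$ we obtain the kinematic relations
\be\label{kin}
(\ln a)_\sigma=x,\qquad(\ln L)_\sigma=x-1,\qquad U=x_\sigma+x(1-x).
\ee
The Friedmann equation and its time derivative read
\be\label{dyn}
x^2=\xi^2+\mu,\qquad U=s\,\xi^2\,\frac{1-x}{x}-\frac32(1+w_m)\,\mu .
\ee
For $s>0$, dark energy is phantom precisely when $x<1$. Write $c_0=\xi(L_0)$ and $r=(\rho_m/\rho_{\de})_0$, so that $r\leq1/2$ means $\Omega_{m0}\leq1/3$. Since $\rho_ma^3$ does not increase,
\be\label{mu}
\mu\leq r\,c_0^2\,e^{-2\sigma}\,\frac{a_0}{a}\qquad(\sigma\geq0).
\ee
We also record a consequence of $(1+y)^{-1/2}\geq1-y/2$:
\be\label{elem}
\xi^2\,\frac{1-x}{x}\geq\xi(1-\xi)-\frac{\mu}{2\xi}.
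\ee

\subsection{Turning point and smearing}

After a turning point $U$ is positive, and we wish to weigh this against the right-hand side of (\ref{snec}). Flat FLRW is conformal to a slab of Minkowski space, so all its null geodesics are achronal. We may take $\dd\lambda=a\,\dd t$. With a prime denoting $\dd/\dd\lambda$,
\be
R_{kk}=-2V,\qquad V=\frac{\dot H}{a^2}=\frac{a''}{a}.
\ee
Thus (\ref{snec}) becomes $2\int Vg^2\dd\lambda\leq b\int g'^2\dd\lambda$, as in \cite{MHQG}, or equivalently
\be\label{snec2}
(2+b)\int Vg^2\,\dd\lambda\leq b\int(g'^2+Vg^2)\,\dd\lambda .
\ee

Now put $g=ah$ and $h=\sqrt\chi\,\phi$, so that $g=\sqrt{aL}\,\phi$. This is a Liouville transformation, of the kind used to prove Hardy's inequality. We have $g'^2+Vg^2=a^2h'^2+(aa'h^2)'$ and $\dd\lambda=-a^2\dd\chi=aL\,\dd\sigma$. Therefore
\be
\int(g'^2+Vg^2)\,\dd\lambda=\int h_\chi^2\,|\dd\chi|=\int\Big(\phi_\sigma-\frac\phi2\Big)^2\dd\sigma=\int\Big(\phi_\sigma^2+\frac{\phi^2}{4}\Big)\dd\sigma\equiv\mathcal N[\phi],
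\ee
while $\int Vg^2\dd\lambda=\int U\phi^2\dd\sigma$. Substituting in (\ref{snec2}), we see that the SNEC holds for all $g$ if and only if $b\geq b_*$, where
\be\label{theta}
b_*=\frac{2\theta}{1-\theta},\qquad \theta=\sup_\phi\frac{\int U\phi^2\,\dd\sigma}{\mathcal N[\phi]}.
\ee
Here $\theta\leq1$, because $\mathcal N-\int U\phi^2\dd\sigma=\int g'^2\dd\lambda$, and $\theta\geq0$, as rapidly oscillating $\phi$ show. The bound with $b=1$ fails precisely when $\theta>1/3$. By approximation, $\phi$ may be continuous and piecewise smooth. It may also have exponentially decaying tails where $U$ is bounded.

One lower bound on $\theta$ needs no field equations:
\be\label{late}
0<x_1\leq x\leq x_2<1\ \text{ for all large }\sigma\quad\Longrightarrow\quad\theta\geq4\min_{i=1,2}x_i(1-x_i).
\ee
To prove it, take $\phi=\sin[\pi(\sigma-\sigma_1)/\ell]$ on a late interval $[\sigma_1,\sigma_1+\ell]$, for which $\mathcal N=\ell/8+\pi^2/2\ell$, and use (\ref{kin}) for $U$. The derivative term obeys $|\int x_\sigma\phi^2|=|\int x\,(\phi^2)_\sigma|\leq2$. By concavity, the other term is at least $(\ell/2)\min_ix_i(1-x_i)$. Letting $\ell\to\infty$ gives (\ref{late}). In particular, if $x$ tends to $x_\infty\in(0,1)$, then $\theta\geq4x_\infty(1-x_\infty)$.

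\subsection{Data}

We perform no new fit. From \cite{Critique} we take the values of $c$ for Planck CMB and BAO data, with and without Pantheon SNE. The fit with SNE has $\Omega_{m0}=0.308$. We add the value obtained by Dai et al.\ \cite{Dai} with a local prior on $H_0$, and the range $0.64\leq c\leq0.70$ of central values for CMB, DESI BAO and different SNE samples \cite{DESIfit,Kumar}. All of these include the CMB. Late-time data alone allow values of $c$ near one \cite{Kumar}.

\section{Results}

\subsection{Minimal model}

Our main result is that flat minimal HDE with $0<c<1$, and any amount of matter and radiation, has
\be\label{main}
\boxed{\;b_*=\frac{8c(1-c)}{(2c-1)^2}\;}
\ee
while $b_*=0$ for $c\geq1$. Hence the SNEC with constant $b$ is violated if and only if $|2c-1|<\sqrt{2/(2+b)}$. For $b=1$ this is
\be\label{range}
\frac12-\frac1{\sqrt6}<c<\frac12+\frac1{\sqrt6}\approx0.908 .
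\ee
At $c=1/2$ it is violated for every finite $b$.

The proof is now short. With $\xi=c$ and $s=1$, equation (\ref{dyn}) gives $x\geq c$, and so
\be
U\leq c^2\Big(\frac1x-1\Big)\leq c(1-c)
\ee
at all times. For $c\geq1$ this yields $\theta=0$. For $c<1$ it yields $\theta\leq4c(1-c)$, since $\mathcal N\geq\frac14\int\phi^2$. On the other hand, (\ref{mu}) shows that $x\to c$, so (\ref{late}) gives $\theta\geq4c(1-c)$. Thus $\theta=4c(1-c)$, and (\ref{main}) follows from (\ref{theta}).

\begin{table}[htb]
\centering
\begin{tabular}{l||c|c|c}
Data & $c$ & central $b_*$ & least $b_*$ within $2\sigma$\\ \hline
\rule{0pt}{3ex}CMB+BAO \cite{Critique} & $0.507\pm0.037$ & $1.0\times10^4$ & $74$\\
CMB+BAO+SNE \cite{Critique} & $0.621\pm0.026$ & $32$ & $14.7$\\
With $H_0$ prior \cite{Dai} & $0.51\pm0.02$ & $5\times10^3$ & $198$\\
CMB+DESI+SNE \cite{DESIfit,Kumar} & $0.64$ to $0.70$ & $23.5$ to $10.5$ & --
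\end{tabular}
\caption{Formula (\ref{main}) at published values of $c$. Induced gravity gives $b=1$.}
\label{tab}
\end{table}

Table \ref{tab} evaluates (\ref{main}). Both fits of \cite{Critique} lie more than ten of their quoted standard errors below the upper end of (\ref{range}). The two fits that raise $H_0$ are consistent with the pole at $c=1/2$.\footnote{At $c=1/2$ the scale factor eventually grows exponentially in $\lambda$, so $R_{kk}$ tends to a negative constant along an infinite ray. For $c<1/2$ the ray has finite affine length and less room for smearing, which is why $b_*$ decreases again.}

One may suspect that the violation comes from the final big rip, where the model could be expected to fail anyway. It does not. Since $a/a_0\geq e^{c\sigma}$, equations (\ref{dyn})--(\ref{elem}) give
\be
U\geq c(1-c)-\tfrac12\,rc(1+4c)\,e^{-(2+c)\sigma}\qquad(\sigma\geq0).
\ee
Take $\phi=\sin(\pi\sigma/\ell)$ on $[0,\ell]$, a window that opens today, and use $\phi\leq\pi\sigma/\ell$ in the last term. Then
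\be\label{window}
\frac{\int U\phi^2\dd\sigma}{\mathcal N[\phi]}\geq\Big(\frac14+\frac{\pi^2}{\ell^2}\Big)^{-1}\left[c(1-c)-\frac{2\pi^2r}{\ell^3}\,\frac{c(1+4c)}{(2+c)^3}\right].
\ee
The last fraction increases on $(0,1)$, so it is below $5/27$. For $\ell=6$, $r\leq1/2$ and $1/4\leq c\leq3/4$, the right-hand side exceeds $(0.1875-0.0085)/0.5242>0.34$. This one window therefore violates the $b=1$ bound for all these parameters.

Inside the window, (\ref{mu}) gives $x\leq x_0$ and $0\leq x-c\leq\frac12rc\,e^{-(2+c)\sigma}$. Integrating (\ref{kin}), we find
\be
1\leq\frac{L}{L_0}\,e^{(1-c)\sigma}\leq e^{rc/(4+2c)} .
\ee
For $c=0.621$ and $\Omega_{m0}=0.308$ it follows that $H=x/L<10H_0$ throughout the window, and that its duration is $\int_0^6L\,\dd\sigma<2/H_0$. The violation is complete within two Hubble times from now.

\subsection{General entropies}

We next let $\xi(L)$ be arbitrary. Suppose that $x_0<1$, and that $|\Delta|\leq2\epsilon$ along the solution for $\sigma\geq0$, where $0<\epsilon\leq1/4$. The exponent may vary and change sign. With $d=|2c_0-1|$, we claim that
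\be\label{general}
\theta\geq\frac{1}{(1+\epsilon)(1+2\epsilon)}\left[\frac{(1-\epsilon)(1-d^2)}{\Big(1+d\sqrt{\frac{3\epsilon}{2+5\epsilon}}\,\Big)^2}-\frac13\,rc_0(1+4c_0)\,\epsilon^{3/2}\right].
\ee
As $\epsilon\to0$ this tends to the exact value $4c_0(1-c_0)$ of the minimal model.

The first step is to control the solution. While $x<1$, (\ref{dyn}) gives $U\leq s\,x(1-x)$, and so $x_\sigma\leq\epsilon(1-x)$ by (\ref{kin}). Hence $1-x\geq(1-x_0)e^{-\epsilon\sigma}$, and $\xi\leq x<1$ for all $\sigma\geq0$. It follows that
\be
|(\ln\xi)_\sigma|=\tfrac12|\Delta|(1-x)\leq\epsilon(1-\xi).
\ee
Thus $\xi\geq c_0e^{-\epsilon\sigma}$, and $\operatorname{artanh}(2\xi-1)$ changes at a rate of at most $\epsilon/2$. In terms of $T=\tanh(\epsilon\sigma/2)$, the latter implies $|2\xi-1|\leq(d+T)/(1+dT)$. Using $s\geq1-\epsilon$ and (\ref{dyn})--(\ref{elem}), we arrive at
\begin{align}
U&\geq(1-\epsilon)\,\xi(1-\xi)-\mu\Big(2+\frac1{2\xi}\Big)\nonumber\\
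&\geq\frac{(1-\epsilon)(1-d^2)(1-T^2)}{4(1+dT)^2}-\frac12\,rc_0(1+4c_0)\,e^{-(2-\epsilon)\sigma}.\label{Ulow}
\end{align}
Since also $U\leq s/4$, $U$ is bounded for $\sigma\geq0$.

The second step is to choose the smearing function. Let $\phi=0$ for $\sigma<0$, and for $\sigma\geq0$ take the lowest odd state of a P\"oschl-Teller well,
\be
\phi=\frac2\epsilon\,T(1-T^2)^{1/(2\epsilon)},\qquad-\phi_{\sigma\sigma}+\frac\phi4=\frac{(1+\epsilon)(1+2\epsilon)}{4}(1-T^2)\phi .
\ee
It decays exponentially and satisfies $0\leq\phi\leq\sigma$. The differential equation gives $\mathcal N=\frac14(1+\epsilon)(1+2\epsilon)I$, where, with $n=1/\epsilon$,
\be\label{I}
I=\int_0^\infty(1-T^2)\phi^2\dd\sigma=8n^3\!\int_0^1T^2(1-T^2)^n\dd T=2\sqrt\pi\,n^3\,\frac{\Gamma(n+1)}{\Gamma(n+\frac52)}.
\ee
Log-convexity of $\Gamma$ implies $\Gamma(n+\frac52)\leq(n+\frac32)\sqrt{n+1}\,\Gamma(n+1)$, so $I\geq2.3\,\epsilon^{-3/2}$ for $n\geq4$.

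It remains to integrate (\ref{Ulow}) against $\phi^2$. The mean of $T^2$ in the normalised weight of (\ref{I}) is $v=3\epsilon/(2+5\epsilon)$. Since $(1+dT)^{-2}$ is a convex function of $T^2$, Jensen's inequality shows that the first term contributes at least $\frac14(1-\epsilon)(1-d^2)(1+d\sqrt v)^{-2}I$. Using $\phi\leq\sigma$, the second term subtracts at most
\be
\frac{rc_0(1+4c_0)}{(2-\epsilon)^3}\leq\frac I4\cdot\frac13\,rc_0(1+4c_0)\,\epsilon^{3/2},
\ee
because $2.3\,(7/4)^3>12$. Division by $\mathcal N$ proves (\ref{general}).

Table \ref{tab2} lists three consequences. In each row $x_0=c_0\sqrt{1+r}<1$ holds automatically, and we have inserted the largest allowed $d$, $c_0$ and $r$ in (\ref{general}).

\begin{table}[htb]
\centering
\begin{tabular}{c|c||c}
Entropy & Effective parameter & $\theta$ exceeds\\ \hline
\rule{0pt}{3ex}$|\Delta(L)|\leq0.2$ & $0.25\leq c_0\leq0.75$ & $0.359$\\
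$|\Delta(L)|\leq0.4$ & $0.37\leq c_0\leq0.63$ & $0.336$\\
$|\Delta(L)|\leq0.5$ & $c_0=0.5$ & $0.383$
\end{tabular}
\caption{Classes of models with $r\leq1/2$ in which every member violates the $b=1$ bound.}
\label{tab2}
\end{table}

The last row is more useful than it looks, because the reference time is arbitrary. Suppose that $\Delta\geq0$ and that $x<1$ at some time. Then $U\leq x(1-x)$, so $x$ never increases again and $L\to0$ by (\ref{kin}). For constant $\Delta>0$ this sends $\xi$ to zero. If $\xi\geq1/2$ today, it must therefore pass through $1/2$. Meanwhile $\rho_m/\rho_{\de}$ decreases for $0<s\leq1$, since its logarithmic derivative is $-(3+3w_m-2s)x-2s$. Finally, $U>0$ requires $x<1$ when $s>0$. We conclude that \textit{in Barrow HDE with $0<\Delta\leq1/2$, $c_0\geq1/2$ and $\Omega_{m0}\leq1/3$, every solution that violates the NEC also violates the SNEC with $b=1$.}

The same argument covers entropies with $\Delta\geq0$ that reduce to the area law at small $L$, such as that of Kaniadakis \cite{Kaniadakis}. Once $x<1$, we have $L\to0$ and $x\to c<1$. By (\ref{late}), $b_*$ is then at least the value (\ref{main}), whatever the deformation parameter.

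\subsection{The volume law}

There is a limit to how far these conclusions extend, and it can be located exactly. For constant $\Delta\in(0,2)$, every solution satisfies
\be\label{barrow}
b_*\leq\frac{2-\Delta}{\Delta},
\ee
with equality for the maximally extended matter-free solution with $x<1$.

To see this, note that (\ref{dyn}) and $0<s<1$ give, for all $x>0$,
\be
s\,x(1-x)-U=\mu\Big[\frac sx-s+\frac32(1+w_m)\Big]\geq0 .
\ee
Expanding a square, integrating by parts and using (\ref{kin}), we find
\begin{align}
0\leq\int\big[\phi_\sigma-(x-\tfrac12)\phi\big]^2\dd\sigma&=\mathcal N+\int\big[U-2x(1-x)\big]\phi^2\dd\sigma\nonumber\\
&\leq\mathcal N-\frac{2-s}{s}\int U\phi^2\dd\sigma .\label{square}
\end{align}
Thus $\theta\leq s/(2-s)=(2-\Delta)/(2+\Delta)$, which is (\ref{barrow}). If $\mu=0$, the last inequality in (\ref{square}) is an equality. Moreover, $x_\sigma=-\frac\Delta2x(1-x)$, so $x$ falls from $1$ to $0$ as $\sigma$ runs over the real line. The function $\phi=\sqrt{aL}$ obeys $\phi_\sigma=(x-\frac12)\phi$. It therefore decays exponentially at both ends and makes the square vanish, which proves equality.

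It follows that all solutions obey the $b=1$ bound if and only if $\Delta\geq1$. The threshold is $S\propto L^3$. Within this family, the bound is guaranteed only for entropies that grow at least as fast as the volume, the scaling that holography was meant to replace.

\section{Discussion}

The turning point of \cite{Critique} shows that HDE needs negative null energy. Formula (\ref{main}) says how much. For $0.909\leq c<1$ the model has a turning point and yet obeys the SNEC with $b=1$, so a turning point alone does not establish a conflict with that bound. The central values in Table \ref{tab} exceed the bound by a factor of more than ten, and those that ease the Hubble tension are close to the worst possible case.

Two qualifications apply to the interpretation. First, the SNEC is not a theorem of general semiclassical gravity. It was first proposed for smearing lengths below the curvature radius \cite{FK}, whereas we use it on arbitrary achronal segments, as in \cite{LL,FKK,MHQG}. The constant is expected to be small when semiclassical gravity is under control \cite{FKK}, but a value as large as $b=100$ would accommodate the fits with SNE. Our formulae apply to any $b$. Second, the violation involves the future. In HDE this is hard to discount, since the present density is itself defined by an integral over the future.

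We close with other variants of the model, starting with spatial curvature $K$ \cite{HuangLi}. Here $L=aS_K(\chi)$, where $S_K=\sin(\sqrt K\chi)/\sqrt K$, and $V=(\dot H-K/a^2)/a^2$. Let $C_K=\dd S_K/\dd\chi$ and $A=aC_K$. We restrict to late times, when $C_K>0$ and the remaining null geodesic is achronal. Direct differentiation gives $A''=VA$ and $(L/A)'=-1/A^2$, while $L/A\to0$ at $t_f$. Hence the flat universe with scale factor $A(\lambda)$ has the same $R_{kk}(\lambda)$ and the same horizon radius. Its value of $x$ is $A'L=HL\,C_K+KS_K^2$. The Friedmann equation is $(HL)^2+KS_K^2=c^2+\mu$, and both $S_K$ and $\mu$ tend to zero, so $A'L\to c$. By (\ref{late}), the value (\ref{main}) remains a lower bound on $b_*$ for either sign of $K$.

Next, allow an arbitrary exchange of energy between matter and dark energy in the flat minimal model. We still have $x=c/\sqrt{\Omega_{\de}}$, and (\ref{late}) uses no conservation law. If $c\geq0.1$ and $1.22\,c^2\leq\Omega_{\de}\leq1$ at all late times, then $x$ stays in $[0.1,0.906]$ and $\theta>1/3$. For $c=0.621$, an interaction can therefore rescue the bound only by driving $\Omega_{\de}$ below $0.48$, or the matter density below zero, at arbitrarily late times.

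Finally, the exact result extends to other cutoffs. Suppose that $a\to\infty$ and that $H^2$ is a finite sum of powers of $a$ with positive coefficients. Then $\ln H$ is convex in $N=\ln a$, so $\eta=\dot H/H^2$ is non-decreasing. Assume that its limit $\eta_\infty$ lies in $(0,1]$. From
\be
x(N)=\int_0^\infty\dd u\,\exp\Big(-u-\int_N^{N+u}\eta\,\dd\tilde N\Big)
\ee
we see that $x\to1/(1+\eta_\infty)$, and that $x\leq1/(1+\eta)$ wherever $\eta>0$. Hence $U=\eta x^2\leq\eta_\infty/(1+\eta_\infty)^2$ everywhere. These are the two facts used to prove (\ref{main}), which therefore holds with $c=1/(1+\eta_\infty)$. Ricci dark energy \cite{Ricci}, $\rho_{\de}=3\alpha\Mp^2(\dot H+2H^2)$, has $\eta_\infty=1/\alpha-2$ on its accelerating solutions, and flat $w$CDM has $\eta_\infty=-\frac32(1+w)$. Thus
\be
b_*=\frac{8\alpha(1-2\alpha)}{(3\alpha-1)^2}\quad\big(\tfrac13\leq\alpha<\tfrac12\big),\qquad b_*=-\frac{48(1+w)}{(5+3w)^2}\quad\big(-\tfrac53\leq w<-1\big).
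\ee
In these ranges, the $b=1$ bound holds if and only if $\alpha\geq1/(7-2\sqrt6)\approx0.476$ or $w\geq(4\sqrt6-13)/3\approx-1.067$, respectively. The latter assumes that $w$ stays constant, and does not constrain a transient phantom phase.

\end{document}
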